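\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the Feller--Lewark theorem]{Balanced algebraic unknotting and the $\Z$--slice genus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blanchfield pairing, equivariant linking number, unknotting number, slice genus}
\subjclass[2020]{57K10, 57K14}

\begin{document}

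\begin{abstract}
Feller and Lewark characterized the $\Z$--slice genus of a knot in three ways: by surfaces in the $3$--sphere, by balanced crossing changes, and by presentation matrices of the Blanchfield pairing. We give a short proof of their theorem. The original argument rests on two theorems of Borodzik and Friedl and on Novikov--Wall non-additivity. We use none of these. In particular, we obtain a short proof of Borodzik and Friedl's theorem on algebraic unknotting along the way.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the following theorem of Feller and Lewark.

\begin{thm}[{\cite[Theorem~1.1]{FL24}}]\label{thm:main}
Let $K\subset S^3$ be a smooth oriented knot and let $g\geq 0$ be an integer. Then each of the following statements implies the other three.
\begin{enumerate}[itemsep=1ex]
\item\label{i:slice} $K$ bounds a compact, connected, oriented surface $F\subset B^4$ of genus $g$ that is properly embedded, locally flat, and satisfies $\pi_1(B^4\setminus F)\cong\Z$.
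\item\label{i:cob} $K$ and some knot with Alexander polynomial $1$ together form the boundary of a smooth, compact, connected, oriented surface of genus $g$ in $S^3$.
\item\label{i:cross} Some sequence of $g$ positive and $g$ negative crossing changes leads from $K$ to a knot with Alexander polynomial $1$.
\item\label{i:Bl} The Blanchfield pairing of $K$ has a Hermitian $2g\times 2g$ presentation matrix $A(t)$ over $\Z[t^{\pm1}]$ for which $A(1)$ has signature zero.
\end{enumerate}
\end{thm}

A \emph{crossing disk} is a smooth disk in $S^3$ whose boundary misses $K$ and whose interior meets $K$ transversely in two points of opposite sign. Surgery on its boundary with framing $-1$ changes a positive crossing, and with framing $+1$ a negative one. Presentation matrices are recalled in Section~\ref{sec:prel}.

\subsection{Earlier work}
The proof in \cite{FL24} follows the cycle $\eqref{i:slice}\Rightarrow\eqref{i:Bl}\Rightarrow\eqref{i:cross}\Rightarrow\eqref{i:cob}\Rightarrow\eqref{i:slice}$, and so does ours. For the first implication, Feller and Lewark glue a handlebody times a circle to the exterior of $F$, compute the signature with Novikov--Wall non-additivity, and apply a theorem of Borodzik and Friedl on $4$--manifolds bounding the zero-surgery \cite[Theorem~2.6]{BF15}. They reduce the second implication to the main theorem of another paper of Borodzik and Friedl \cite[Theorem~5.1]{BF14}, which carries most of the difficulty. For the third, they slide crossing disks past one another to arrange them in pairs.

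The later extension to boundary links \cite{FPP} uses Theorem~\ref{thm:main} as an input, and the version for immersed disks \cite[Theorem~1.5]{CM} uses \cite{BF14}.

\subsection{The simplifications}
The main change concerns $\eqref{i:Bl}\Rightarrow\eqref{i:cross}$. We keep the strategy of \cite{BF14}, which is to find crossing disks whose boundaries generate the Alexander module and have equivariant linking matrix $A^{-1}$. The difficulty is to adjust linking numbers while keeping control of the disks. We avoid it by making the disks last. \emph{Every} framed link whose components have linking number zero with $K$ gives rise to disjoint crossing disks, and if the link has linking matrix $R$, then the boundaries of the disks, with framings $\eps_i=\pm1$, have linking matrix
\[
\diag(\eps_i)+(1-t)(1-t^{-1})\,R .
\]
So one solves this for $R$ and realizes $R$ by a link that is subject to no geometric constraint. That the surgery kills the Alexander module is then seen directly, without the $4$--dimensional cobordism of \cite{BF14}.

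For $\eqref{i:slice}\Rightarrow\eqref{i:Bl}$, we work in the exterior of $F$ itself. Its equivariant intersection form is $1-t$ times a presentation matrix of the Alexander module. Rescaling half of a basis gives $A$, and the signature of $A(1)$ vanishes because $A(1)$ has a zero block of half the size. For $\eqref{i:cross}\Rightarrow\eqref{i:cob}$, we use band moves, for which the position and order of the crossing changes do not matter.

Several ingredients are borrowed. Prescribing equivariant linking numbers by clasping curves goes back to Levine \cite{Levine}. Using the invertibility of $1-t$ to represent elements of the Alexander module by boundaries of disks is, to our knowledge, already part of \cite{BF14}. The rescaling extends Ko's formula \cite{Ko} from Seifert surfaces to arbitrary $F$; for the intersection forms of surface exteriors, see also \cite{CP}. Lemmas~\ref{lem:weak} and~\ref{lem:odd} are condensed forms of arguments in \cite[Section~4.1]{FL24}. It is well known that two opposite crossing changes amount to two band moves \cite{LM,KS}. The proof of $\eqref{i:cob}\Rightarrow\eqref{i:slice}$ is the usual one; compare \cite{FL24,FPP}.

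\subsection{Results taken from the literature}
Besides textbook topology and the classical facts in Section~\ref{sec:prel}, we use the following four results. All of them also enter the original proof, the third through the work of Borodzik and Friedl.
\begin{enumerate}[label=(\Alph*)]
\item\label{in:Freedman} A knot with Alexander polynomial $1$ bounds a properly embedded locally flat disk in $B^4$ whose complement has fundamental group $\Z$ \cite[Theorem~11.7B]{FQ}.
\item\label{in:normal} A properly embedded locally flat surface in $B^4$ has a normal bundle extending that of its boundary \cite[Section~9.3]{FQ}.
\item\label{in:Swan} Finitely generated projective $\Z[t^{\pm1}]$--modules are free \cite{Swan}.
\item\label{in:Serre} A unimodular symmetric integral matrix of signature zero is congruent over $\Z$ to a diagonal matrix if it has an odd diagonal entry, and otherwise to a block sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ \cite[Chapter~V]{Serre}.
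\end{enumerate}
Freedman's theorem \ref{in:Freedman} is the case $g=0$ of $\eqref{i:cob}\Rightarrow\eqref{i:slice}$, and is used only for that implication.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
$\eqref{i:slice}\Rightarrow\eqref{i:Bl}$ is proved in Section~\ref{sec:4D}.

$\eqref{i:Bl}\Rightarrow\eqref{i:cross}$: By Lemma~\ref{lem:odd}, we may take $A(1)$ to be diagonal with $g$ entries $+1$ and $g$ entries $-1$. Now apply Proposition~\ref{prop:unknot}.

$\eqref{i:cross}\Rightarrow\eqref{i:cob}$ is a special case of Proposition~\ref{prop:cob}.

$\eqref{i:cob}\Rightarrow\eqref{i:slice}$: Let $C$ be the given surface and $J$ its second boundary component. As $C$ is connected, it has a Morse function $h\colon C\to[0,1]$ with $h^{-1}(0)=J$ and $h^{-1}(1)=K$ whose critical points are all saddles. The graph of $h$ is a cobordism from $J$ to $K$ in $S^3\times[0,1]$. Its exterior arises from a thickening of the exterior of $J$ by attaching one $2$--handle per saddle \cite[Proposition~6.2.1]{GS}. Cap off $(S^3\times\{0\},J)$ with a $4$--ball containing the disk from \ref{in:Freedman}. This gives a locally flat surface $F\subset B^4$ of genus $g$ bounded by $K$, and $\pi_1(B^4\setminus F)$ is a quotient of $\Z$. Since $H_1(B^4\setminus F)\cong\Z$ by Alexander duality, this quotient is $\Z$.
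\end{proof}

\subsection{Structure of the paper}
Section~\ref{sec:prel} fixes notation and gives a criterion for a matrix to present the Blanchfield pairing. Sections~\ref{sec:4D} and~\ref{sec:3D} treat the implications of dimension four and three. They are independent of each other.

\section{Preliminaries}\label{sec:prel}

\subsection{Laurent polynomials}
Let $\Lambda=\Z[t^{\pm1}]$, with the involution $\bar t=t^{-1}$. We write $T^*$ for the conjugate transpose of a matrix $T$. Hermitian forms are antilinear in the first variable. Put
\[
s=1-t,\qquad x=s\bar s=s+\bar s=-t^{-1}s^2,\qquad \Lambda_0=\Lambda[s^{-1}].
\]
If $p=\bar p\in\Lambda$, then $p$ is a polynomial in $x$, so $p\equiv p(1)\pmod x$. Call an element of $\Q(t)$ \emph{regular} if it has no pole at $t=1$. A regular element of $\Lambda_0$ lies in $\Lambda$. Hence:
\begin{equation}\label{eq:reg}
\text{regular elements that agree modulo $\Lambda_0$ agree modulo $\Lambda$.}
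\end{equation}

\subsection{Linking numbers and the Blanchfield pairing}
Let $X$ be the exterior of $K$, let $\wt X$ be its infinite cyclic covering, and let $\Al=H_1(\wt X)$ be the Alexander module. For the facts in this subsection, see \cite{Blanchfield} or \cite[Sections~2 and~3.1]{BF14}.

The Alexander polynomial $\Delta$ is the order of $\Al$, normalized so that $\bar\Delta=\Delta$ and $\Delta(1)=1$. It annihilates $\Al$. Writing $\Delta=1-sr$, we see that $s$ acts invertibly on $\Al$, with inverse $r\in\Lambda$. So $\Al$ is a $\Lambda_0$--module, and elements that generate it over $\Lambda_0$ also generate it over $\Lambda$. Moreover, $H_2(\wt X)=0$.

For chains $U,V$ of complementary dimensions in an infinite cyclic covering, let $\langle U,V\rangle=\sum_k(t^kU\cdot V)\,t^k\in\Lambda$ be their equivariant intersection number. Let $a,b$ be $1$--cycles in $\wt X$ with disjoint projections to $X$. Choose a $2$--chain $S$ with $\partial S=\Delta a$, and set
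\[
\lk(a,b)=\Delta^{-1}\langle S,b\rangle\in\Q(t).
\]
This is independent of $S$, sesquilinear, and Hermitian, and its values are regular. It depends only on the homology class of $b$ in the complement of the translates of $a$, and vice versa. Its reduction modulo $\Lambda$ is the \emph{Blanchfield pairing} $\Bl\colon\Al\times\Al\to\Q(t)/\Lambda$. This pairing is non-degenerate: only $0$ pairs trivially with all of $\Al$.

\subsection{Presentation matrices}
A Hermitian $n\times n$ matrix $A$ over $\Lambda$ with $\det A\neq0$ \emph{presents} $\Bl$ if $\Bl$ is isometric to the pairing $(v,w)\mapsto v^*A^{-1}w$ on $\Lambda^n/A\Lambda^n$. Other conventions for $\Bl$ replace $A$ by $-A$ or by its transpose, which does not affect \eqref{i:Bl}. Since $\Al/s\Al=0$, every square presentation matrix of the module $\Al$ is unimodular at $t=1$.

Say that an invertible Hermitian $n\times n$ matrix $G$ over $\Q(t)$ \emph{weakly presents} $\Bl$ if $\Al$ has generators $y_1,\dots,y_n$ with $\Bl(y_i,y_j)\equiv(G^{-1})_{ij}$ modulo $\Lambda_0$.

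\begin{lemma}\label{lem:weak}
\begin{enumerate}[label=(\roman*)]
\item If $G$ weakly presents $\Bl$ and $T\in\GL_n(\Lambda_0)$, then $T^*GT$ weakly presents $\Bl$.
\item A Hermitian matrix $A$ over $\Lambda$ with $\det A(1)\ne0$ presents $\Bl$ if and only if it weakly presents $\Bl$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Modulo $\Lambda_0$, the pairing $\Bl$ is $\Lambda_0$--sesquilinear. Replace the row vector $(y_1,\dots,y_n)$ by $(y_1,\dots,y_n)(T^*)^{-1}$.

(ii) If $A$ presents $\Bl$, take for $y_i$ the images of the standard basis. Conversely, given the $y_i$, let $\varphi\colon\Lambda^n\to\Al$ be the surjection they define. By \eqref{eq:reg}, $\Bl(\varphi v,\varphi w)\equiv v^*A^{-1}w$ modulo $\Lambda$. By non-degeneracy, $\varphi w=0$ if and only if $v^*A^{-1}w\in\Lambda$ for all $v$, that is, if and only if $w\in A\Lambda^n$.
\end{proof}

\section{The four-dimensional implication---\texorpdfstring{$\eqref{i:slice}\Rightarrow\eqref{i:Bl}$}{(1) implies (4)}}\label{sec:4D}

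Let $F$ be as in \eqref{i:slice}. By \ref{in:normal}, it has a tubular neighborhood $\nu F$. The exterior $W$ of $F$ has boundary $X\cup Y$, where $Y$ is a circle bundle over $F$. The group $\pi_1(W)=H_1(W)\cong\Z$ is generated by a meridian of $K$, which is a fiber of $Y$. So the preimages $\wt X$ and $\wt Y$ of $X$ and $Y$ in the universal covering $\wt W$ are connected, and $\wt Y\to F$ is a $t$--invariant bundle with fiber $\R$. Hence $H_*(\wt Y)=H_*(F)$, with $t$ acting trivially. Consider the finitely generated $\Lambda$--modules
\[
H=H_2(\wt W),\qquad H_X=H_2(\wt W,\wt X),\qquad H_Y=H_2(\wt W,\wt Y).
\]
The exact sequences of the two pairs read
\begin{equation}\label{eq:ses}
0\to H\to H_X\xrightarrow{\ \partial\ }\Al\to0,\qquad 0\to H\to H_Y\to H_1(F)\to0 .
\end{equation}

\begin{claim}\label{cl:free}
The modules $H_X$ and $H_Y$ are free of rank $2g$, and the equivariant intersection pairing $H_Y\times H_X\to\Lambda$ is perfect. Moreover, $H=sH_Y$.
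\end{claim}
\begin{proof}
Both pairs have trivial homology in degrees $0$ and $1$. So their second cohomology with coefficients in $\Lambda$ is the dual of their second homology. By Poincar\'e--Lefschetz duality, the intersection pairing therefore identifies each of $H_X,H_Y$ with the conjugate dual of the other.

The dual of a finitely generated $\Lambda$--module $M$ is free (compare \cite[Section~2.1]{BF14}). Indeed, dualizing a presentation of $M$ gives an exact sequence $0\to\Hom(M,\Lambda)\to\Lambda^q\to\Lambda^p$. As $\Lambda$ has global dimension $2$, the first term is projective, and \ref{in:Swan} applies.

Since $H_1(\wt W,\wt Y)=0$, the exact sequence of the covering and excision give
\[
H_Y/sH_Y\cong H_2(W,Y)\cong H_2(B^4,\nu F)\cong H_1(F)\cong\Z^{2g}.
\]
So the rank is $2g$. Finally, $sH_Y\subseteq H$ because $s$ annihilates $H_1(F)$. The resulting surjection $H_Y/sH_Y\to H_Y/H$ goes from $\Z^{2g}$ to $\Z^{2g}$, and so it is injective.
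\end{proof}

The right-hand terms in \eqref{eq:ses} are torsion. We may thus view $H$, $H_X$ and $H_Y$ as submodules of the vector space $H\otimes_\Lambda\Q(t)$. By naturality, all intersection pairings between them are restrictions of a single Hermitian form $\langle\cdot\,,\cdot\rangle$ on that space.

\begin{claim}\label{cl:Bl}
There is a sign $\eta=\pm1$ such that $\Bl(\partial u,\partial v)\equiv\eta\langle u,v\rangle$ modulo $\Lambda$ for all $u,v\in H_X$.
\end{claim}
\begin{proof}
Represent $u,v$ by chains $U,V$ whose boundaries $a,b$ have disjoint projections to the interior of $X$. Arrange that $U$ and $V$ are products in a collar of $\wt X$ and otherwise miss $\partial\wt W$. Then $\langle U,V\rangle\in\Lambda$ is defined (homologically, so no smooth structure is needed). Choose $S$ in $\wt X$ with $\partial S=\Delta a$. The cycle $\Delta U-S$ represents $\Delta u\in H$. After it is pushed inwards along the collar, its part $S$ meets $V$ just as $S$ meets $b$ in $\wt X$. Hence
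\[
\Delta\langle u,v\rangle=\Delta\langle U,V\rangle+\eta\langle S,b\rangle,
\]
where $\eta$ depends only on orientation conventions. Divide by $\Delta$.
\end{proof}

\begin{proof}[Proof of $\eqref{i:slice}\Rightarrow\eqref{i:Bl}$]
Choose a basis $e_1,\dots,e_{2g}$ of $H_Y$, and let $d_1,\dots,d_{2g}$ be the dual basis of $H_X$. Put $G=(\langle e_i,e_j\rangle)$. Then $(\langle d_i,d_j\rangle)=G^{-1}$, and the $\partial d_i$ generate $\Al$. By Claim~\ref{cl:Bl}, $\eta G$ weakly presents $\Bl$.

The $se_j$ form a basis of $H$, and $se_j=\sum_iP_{ij}d_i$ with $P=sG$. So $P$ has entries in $\Lambda$ and presents the module $H_X/H\cong\Al$. In particular, $P(1)$ is unimodular. It is also skew-symmetric, because $P^*=\bar sG=-t^{-1}P$. After an integral change of the basis $e_i$, we have, in $g\times g$ blocks,
\[
P=\begin{pmatrix}P_{1}&P_{2}\\P_{3}&P_{4}\end{pmatrix},\qquad
P(1)=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
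\]
Let $T=\diag(I,sI)\in\GL_{2g}(\Lambda_0)$. Then
\[
A=T^*GT=\begin{pmatrix}s^{-1}P_{1}&P_{2}\\-t^{-1}P_{3}&\bar sP_{4}\end{pmatrix}
\quad\text{is a matrix over $\Lambda$ with}\quad
A(1)=\begin{pmatrix}*&I\\I&0\end{pmatrix}.
\]
Thus $A(1)$ is unimodular of signature zero, and $\eta A$ presents $\Bl$ by Lemma~\ref{lem:weak}.
\end{proof}

\section{The three-dimensional implications}\label{sec:3D}

\subsection{Crossing changes from a presentation matrix---\texorpdfstring{$\eqref{i:Bl}\Rightarrow\eqref{i:cross}$}{(4) implies (3)}}

Up to sign conventions, the next proposition is \cite[Theorem~5.1]{BF14}. We prove it from scratch.

\begin{prop}\label{prop:unknot}
Suppose that $A$ presents $\Bl$ and that $A(1)=\eps=\diag(\eps_1,\dots,\eps_n)$ with $\eps_i=\pm1$. Then there are disjoint crossing disks $D_1,\dots,D_n$ such that surgery on the curves $\partial D_i$ with framings $\eps_i$ turns $K$ into a knot with Alexander polynomial~$1$.
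\end{prop}

A \emph{marked link} is a framed oriented link in the interior of $X$ whose components have linking number zero with $K$, together with a lift of each component to $\wt X$. We denote the chosen lifts by $a_1,\dots,a_n$ and their push-offs along the framing by $a_1',\dots,a_n'$. The \emph{linking matrix} is
\[
\Lk(a)=\bigl(\lk(a_i,a_j')\bigr).
\]
It is Hermitian; on the diagonal, this is because $a_i$ and $a_i'$ can be exchanged by an isotopy. We write $\mu_i$ for a small positive meridian of the lift $a_i$, so that $\lk(a_i,\mu_j)=\delta_{ij}$.

\begin{lemma}\label{lem:realize}
Let $u_1,\dots,u_n\in\Al$, and let $R$ be a Hermitian matrix over $\Q(t)$ with $R_{ij}\equiv\Bl(u_i,u_j)$ modulo $\Lambda$. Then there is a marked link $a$ with $[a_i]=u_i$ and $\Lk(a)=R$.
\end{lemma}
\begin{proof}
Represent the $u_i$ by generic loops in $\wt X$ and frame them arbitrarily. This gives a marked link $a$ for which $R-\Lk(a)$ is a Hermitian matrix over $\Lambda$. Let $E_{ij}$ be the matrix units. The following two moves preserve the classes $[a_i]$.
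\begin{itemize}
\item Changing the framing of $a_i$ by $\pm1$ adds $\pm E_{ii}$ to $\Lk(a)$.
\item Replace $a_j$ by its framed band sum with the zero-framed curve $\pm t^k\mu_i$, along a thin generic band in $\wt X$. In the projection to $X$, this is a crossing change between the $i$--th and $j$--th components. By sesquilinearity, it adds $\pm(t^kE_{ij}+t^{-k}E_{ji})$ to $\Lk(a)$. The case $i=j$ is allowed.
\end{itemize}
These matrices generate the additive group of Hermitian matrices over $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:disks}
For every marked link $a$ and all signs $\eps_i$, there are disjoint crossing disks whose boundaries, with framings $\eps_i$ and suitable lifts and orientations, form a marked link $c$ with
\[
[c_i]=s[a_i]\qquad\text{and}\qquad\Lk(c)=\eps+x\Lk(a).
\]
\end{lemma}
\begin{proof}
We first work in $S^3$. Choose disjoint meridian disks $M_1,\dots,M_n$ of $K$ that miss the link and whose boundaries $m_i$ lie in the interior of $X$. By an isotopy in $X$, drag a short arc of the $i$--th component to $m_i$, so that this component meets $\bigcup_j M_j$ in a single point, which lies on $m_i$, and is perpendicular to $M_i$ there. Take a thin annulus around $m_i$ perpendicular to $M_i$, and a thin annulus around the $i$--th component that realizes its framing, so that the two overlap in a square. Their union is a once-punctured torus $\Sigma_i\subset X$, and these tori are disjoint.

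Compressing $\Sigma_i$ along $M_i$ gives a disk $D_i$ with $\partial D_i=\partial\Sigma_i$. It meets $K$ only in two oppositely oriented parallel copies of $M_i$. So the $D_i$ are disjoint crossing disks.

In $\pi_1(\Sigma_i)$, the boundary is the commutator of the cores of the two annuli. One core lifts to $a_i$, and the other is a meridian of $K$. So a suitable lift $c_i$ of the boundary, suitably oriented, is homologous to $a_i-ta_i=sa_i$ \emph{within the preimage of $\Sigma_i$}. Let $\Sigma_j^+$ be a normal push-off of $\Sigma_j$, disjoint from all the $\Sigma_i$. Its boundary is the zero-framed longitude of $\partial\Sigma_j$, and the corresponding lift $c_j^+$ is homologous to $sa_j'$ within the preimage of $\Sigma_j^+$. Therefore
\[
\lk(c_i,c_j^+)=\lk(sa_i,sa_j')=x\lk(a_i,a_j')\qquad\text{for all $i$ and $j$.}
\]
Changing the framings from $0$ to $\eps_i$ adds $\eps$ to this matrix.
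\end{proof}

\begin{lemma}\label{lem:surgery}
Let $c$ be a marked link such that the $[c_i]$ generate $\Al$ and $\Lk(c)=A^{-1}$ for a matrix $A$ over $\Lambda$. Then surgery on all translates of the $c_i$ turns $\wt X$ into a manifold with trivial first homology.
\end{lemma}
\begin{proof}
Let $\wt X_c\subset\wt X$ be the exterior of all translates of the $c_i$. It suffices to show that the longitudes $c_j'$ generate the $\Lambda$--module $H_1(\wt X_c)$. They generate its quotient $\Al$, and the kernel of $H_1(\wt X_c)\to\Al$ is generated by the meridians $\mu_k$ of the $c_k$. So we only need to express each $\mu_k$ in terms of the $c_j'$.

Let $w=\sum_jA_{jk}c_j'$. Then $\lk(c_i,w)=(A^{-1}A)_{ik}=\delta_{ik}$. In particular, the image of $w$ in $\Al$ pairs trivially with all generators, so it is zero. Thus $w=\sum_ip_i\mu_i$ in $H_1(\wt X_c)$ for some $p_i\in\Lambda$. But $p_i=\lk(c_i,w)=\delta_{ik}$, so $w=\mu_k$.
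\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unknot}]
We first arrange that $A\equiv\eps\pmod x$. For $i<j$, write $A_{ij}=sp_{ij}$. Let $N$ be the strictly upper triangular matrix with entries $\eps_ip_{ij}(1)$, and put $T=I-sN\in\GL_n(\Lambda)$. Then
\[
T^*AT\equiv A-s\eps N-\bar sN^*\eps\pmod x .
\]
The entries above the diagonal are $s(p_{ij}-p_{ij}(1))\equiv0$. Since $T^*AT$ is Hermitian, those below the diagonal also vanish modulo $x$, and those on the diagonal are congruent to their values $\eps_i$ at $t=1$. So we may replace $A$ by $T^*AT$.

Now the Hermitian matrix
\[
R=x^{-1}(A^{-1}-\eps)=A^{-1}\cdot x^{-1}(\eps-A)\cdot\eps
\]
has regular entries. Choose generators $y_i$ of $\Al$ with $\Bl(y_i,y_j)\equiv(A^{-1})_{ij}$, and put $u_i=s^{-1}y_i$. Then
\[
\Bl(u_i,u_j)\equiv x^{-1}(A^{-1})_{ij}\equiv R_{ij}
\]
modulo $\Lambda_0$, and hence $\Bl(u_i,u_j)\equiv R_{ij}$ modulo $\Lambda$ by \eqref{eq:reg}. Lemma~\ref{lem:realize} provides a marked link $a$ with $[a_i]=u_i$ and $\Lk(a)=R$. Lemma~\ref{lem:disks} then provides disjoint crossing disks whose $\eps_i$--framed boundaries satisfy
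\[
[c_i]=y_i\qquad\text{and}\qquad\Lk(c)=\eps+xR=A^{-1}.
\]
As the disks are disjoint, the surgeries are successive crossing changes. Let $J$ be the resulting knot. The manifold in Lemma~\ref{lem:surgery} is the infinite cyclic covering of the exterior of $J$. So the Alexander module of $J$ is trivial, and its order is $1$.
\end{proof}

It remains to put the matrix from \eqref{i:Bl} into the form required by Proposition~\ref{prop:unknot}.

\begin{lemma}\label{lem:odd}
If \eqref{i:Bl} holds, then it holds with $A(1)=\diag(I,-I)$, where $I$ has size $g$.
\end{lemma}
\begin{proof}
We may assume $g\geq1$. By \ref{in:Serre}, it suffices to give $A(1)$ an odd diagonal entry, and we may start from a block sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Write $\langle v,w\rangle=v^*Aw$, and let $e,f$ be the first two basis vectors. Then $\langle e,e\rangle=xp$ and $\langle e,f\rangle=1+\bar sq$ with $p,q\in\Lambda$. For $k\in\{0,1\}$, replace $e$ and $f$ by
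\[
e'=s^{-1}e+kf,\qquad f'=sf .
\]
This base change over $\Lambda_0$ has determinant $1$. Using $s^{-1}+\bar s^{-1}=1$, we find
\[
\langle e',e'\rangle=p+k(1+q+\bar q)+k^2\langle f,f\rangle,\qquad
\langle e',f'\rangle=-t\langle e,f\rangle+ks\langle f,f\rangle .
\]
For the remaining basis vectors $v$, the entries $\langle e',v\rangle$ lie in $\Lambda$ because $s$ divides $\langle e,v\rangle$. So the new matrix is defined over $\Lambda$, and it presents $\Bl$ by Lemma~\ref{lem:weak}. At $t=1$, the vector $f'$ and one vector from each of the other $g-1$ blocks span an isotropic subspace of dimension $g$, so the signature is still zero. Finally, $\langle e',e'\rangle$ evaluates to $p(1)+k$ modulo $2$, which is odd for one choice of $k$.
\end{proof}

\subsection{Surfaces from crossing changes---\texorpdfstring{$\eqref{i:cross}\Rightarrow\eqref{i:cob}$}{(3) implies (2)}}

\begin{prop}\label{prop:cob}
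Suppose that changing $g$ positive and $g$ negative crossings, in some order, turns $K$ into a knot $J$. Then $K$ and a knot isotopic to the reverse of $J$ together bound a smooth, compact, connected, oriented surface of genus $g$ in $S^3$.
\end{prop}

All band moves below are compatible with orientations. The inverse of a band move is again a band move.

\begin{lemma}\label{lem:bands}
If a link $L$ is obtained from $K$ by isotopies and $n$ band moves, then there is a smooth, compact, connected, oriented surface $C\subset S^3$ with $\chi(C)=-n$ whose boundary consists of $K$ and a link isotopic to the reverse of $L$.
\end{lemma}
\begin{proof}
For $n=0$, take a thin annulus along $K$. For the induction step, let $C$ have boundary $K\sqcup -L$, and let $\beta$ be a band attached to $L$. Shrink $\beta$ to a thin neighborhood of its core $\gamma$. Rotate its feet about $L$ so that they point away from $C$, and make the interior of $\gamma$ transverse to $C$ and disjoint from $K$.

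Join each interior intersection point of $\gamma$ with $C$ to $K$ by an arc in $C$, choosing these arcs to be disjoint from each other and from $L$. Push $\gamma$ along these arcs and off $C$ across $K$. The band never crosses $L$, so the isotopy class of the link resulting from the band move does not change. Now $\beta$ meets $C$ only in its feet, and $C\cup\beta$ is the required surface.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cob}]
For a knot $K'$ and $k\in\Z$, let $K'(k)$ be the union of $K'$ with $|k|$ small parallel meridians, each having linking number $k/|k|$ with $K'$. Suppose that $K_-$ arises from $K_+$ by changing a positive crossing. Pushing one strand through another is a band sum with a meridian of the second strand. Thus $K_+$ is a band sum of $K_-$ with a positive meridian, and $K_-$ is a band sum of $K_+$ with a negative meridian. Keep any further meridians away from the crossing. Then $K_+(k)$ and $K_-(k+1)$ differ by one band move: for $k\ge0$ by the first observation, and for $k<0$ by the second.

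So each of the given crossing changes can be replaced by a single band move, which raises $k$ by one for a positive crossing and lowers it by one for a negative crossing. Hence $2g$ band moves lead from $K=K(0)$ to $J(0)=J$. The surface given by Lemma~\ref{lem:bands} has two boundary components and Euler characteristic $-2g$, so its genus is $g$.
\end{proof}

\end{document}
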